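\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E\,}
\newcommand{\wt}{\widetilde}
\newcommand{\ee}{\epsilon}
\newcommand{\cF}{c_{\mathrm F}}

\begin{document}

\title{Finite flat spaces and quotients of Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zolotov proved that several classes of spaces, among them compact flat manifolds and $L_2$-Wasserstein spaces over Euclidean spaces, have the same finite subsets up to distortion arbitrarily close to $1$. He named these subsets finite flat spaces. We prove that the following properties of a metric space $X$ are equivalent:

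(a) every finite subset of $X$ is a finite flat space,

(b) $X$ embeds isometrically into a quotient of a Hilbert space by an arbitrary group of isometries,

(c) $X$ satisfies a coherent version of all tree comparisons.

Zolotov asked whether the ordinary tree comparisons already characterize finite flat spaces. They do not, even up to a constant factor. There are $n$-point spaces which satisfy all tree comparisons and need distortion $(\log n)^{1/6-o(1)}$ in each of these classes. The obstruction is a Markov type inequality for time-inhomogeneous chains.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and the main result.}
A map $\varphi:X\to Y$ of metric spaces has \emph{distortion at most $c$} if for some $\lambda>0$
$$\lambda\, d_X(x,y)\le d_Y(\varphi(x),\varphi(y))\le c\lambda\, d_X(x,y)\quad\text{for all }x,y\in X.$$
A finite space embeds \emph{almost isometrically} into a class if it has embeddings into members of the class with distortion arbitrarily close to $1$. Zolotov \cite[Theorem 1]{Z} proved that the same finite spaces embed almost isometrically into each of the following classes:
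\begin{itemize}
\item quotients of Euclidean spaces by finite groups of isometries,
\item compact flat manifolds,
\item compact flat orbifolds,
\item $L_2$-Wasserstein spaces over Euclidean spaces,
\item quotients of connected compact bi-invariant Lie groups by compact Lie groups acting isometrically,
\item $L_2$-Wasserstein spaces over connected compact bi-invariant Lie groups.
\end{itemize}
These spaces are called \emph{finite flat spaces}. For a finite metric space $X$ let $\cF(X)$ be the infimum of the distortions of its embeddings into spaces of the first class. By Zolotov's theorem the other five classes give the same number.

All groups in this list are compact or virtually abelian. We remove every restriction on the group and on the dimension. Let $H$ be a real Hilbert space, not necessarily separable, and let $\Gamma$ be any group of isometries of $H$. The \emph{Hilbert quotient} $H/\Gamma$ is the metric space obtained from the pseudometric $\inf_{g\in\Gamma}|z-gz'|$ on $H$ by identifying points at distance zero.

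We also give an intrinsic description. For a tree $T$ we write $V(T)$ for its vertex set.

\begin{definition}
Let $T$ be a finite tree and $c\ge1$. A metric space $X$ satisfies \emph{coherent $T$-comparison with constant $c$} if for every $f:V(T)\to X$ there is a map $\wt f$ from $V(T)$ to a Hilbert space such that
\begin{enumerate}[(a)]
\item $|\wt f(u)-\wt f(v)|\ge d(f(u),f(v))$ for all vertices $u,v$,
\item $|\wt f(u)-\wt f(v)|\le c\,d(f(u),f(v))$ for adjacent vertices $u,v$,
\item $|\wt f(u_0)-\wt f(u_m)|=|\wt f(v_0)-\wt f(v_m)|$ whenever $u_0,\dots,u_m$ and $v_0,\dots,v_m$ are simple paths in $T$ with $f(u_i)=f(v_i)$ for all $i$.
\end{enumerate}
\end{definition}

Conditions (a) and (b) with $c=1$ define the \emph{$T$-comparison} of Lebedeva, Petrunin and Zolotov \cite{LPZ}.

\begin{theorem}\label{Main}
Let $X$ be a metric space, finite or infinite, and let $c\ge 1$. The following are equivalent.
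\begin{enumerate}
\item\label{iFin} $\cF(X')\le c$ for every finite $X'\subset X$.
\item\label{iAlm} For every $\ee>0$, every finite subset of $X$ embeds into a Hilbert quotient with distortion at most $c+\ee$.
\item\label{iHil} $X$ embeds into a Hilbert quotient with distortion at most $c$.
\item\label{iCoh} $X$ satisfies coherent $T$-comparison with constant $c$ for every finite tree $T$.
\end{enumerate}
In particular, finite flat spaces are exactly the spaces isometric to finite subsets of Hilbert quotients.
\end{theorem}

So Hilbert quotients can be added to Zolotov's list, and for them the word ``almost'' can be dropped. For finite groups it cannot. Indeed, let a finite group $G$ fix the origin of $\R^N$, and let $r$ be the squared norm on $\R^N/G$. If $y$ is a midpoint of two distinct points $x,z$, then $r(x)+r(z)>2r(y)$. Hence four equally spaced points of a circle, with the arc metric, have no isometric copy in $\R^N/G$.

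The principal implication is $(\ref{iHil})\Rightarrow(\ref{iFin})$. The earlier results known to us go the other way and place particular spaces in Hilbert quotients. Bi-quotients of compact connected Lie groups are Hilbert quotients, see \cite{TT,LPZ}. Das and Rosendal \cite{DR} recently embedded finite subsets of flat tori almost isometrically into the quotient of the unit sphere of $\ell_2(\Z)$ by the shift.

\subsection{Answer to the question about a synthetic definition.}
A separable metric space satisfies $T$-comparison for all finite trees $T$ if and only if it is the target of a submetry defined on a subset of a Hilbert space \cite{LPZ}. Zolotov \cite[Question 1]{Z}, strengthening a question from \cite{LPZ}, asked whether a finite space with this property must be flat. The answer is negative, even if a bounded distortion is allowed.

\begin{theorem}\label{Counter}
For every $\theta<1/6$ there are arbitrarily large $n$ and $n$-point metric spaces $X$ such that $X$ satisfies $T$-comparison for every finite tree $T$, and
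$$\cF(X)\ge(\log n)^{\theta}.$$
\end{theorem}

Thus condition (c) cannot be omitted from Theorem \ref{Main}. By that theorem the same lower bound holds for embeddings into Hilbert quotients, so submetries from subsets of Hilbert space produce more finite spaces than group actions do. Bourgain's theorem \cite{Bou} gives $\cF(X)=O(\log n)$ for every $n$-point space. We do not know the best exponent in Theorem \ref{Counter}, nor whether our examples embed into Alexandrov spaces of non-negative curvature.

\subsection{Application to Markov type.}
Quotients of Euclidean spaces by finite groups have Markov type $2$, in the sense of Ball \cite{Ball}, with constant $1$, see \cite{ZMT}. By Theorem \ref{Main} this passes to all Hilbert quotients. We will need a variant in which the transition matrix changes with time.

\begin{corollary}\label{Markov}
Let $X$ satisfy the conditions of Theorem \ref{Main} with constant $c$. Let $Z_0,\dots,Z_t$ be a Markov chain on a finite set $\Omega$ with initial distribution $\pi$ and transition matrices $P_1,\dots,P_t$. Suppose that each $P_j$ is reversible with respect to $\pi$ and has diagonal entries at least $1/2$. Then for every $f:\Omega\to X$,
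$$\E d^2(f(Z_0),f(Z_t))\le 2c^2\sum_{j=1}^t\E d^2(f(Z_{j-1}),f(Z_j)).$$
\end{corollary}

The lifting of chains in the proof follows \cite{ZMT}. The estimate for real functions adapts the proof of Gao's quantum union bound \cite{Gao} given by O'Donnell and Venkateswaran \cite{OV}.

\begin{proof}
By condition (\ref{iFin}) it is enough to treat $c=1$ and $X=\R^N/G$ with $G$ finite. For $i\in\Omega$ pick a representative $z_i\in\R^N$ of $f(i)$. Pick $g_{ik}\in G$ with
$$|z_i-g_{ik}z_k|=d(f(i),f(k)),\qquad g_{ki}=g_{ik}^{-1},\qquad g_{ii}=\id.$$
Consider the chain on $\Omega\times G$ which starts from the product of $\pi$ and the uniform measure, and at time $j$ moves from $(i,a)$ to $(k,ag_{ik})$ with probability $P_j(i,k)$. It satisfies the same hypotheses. Replacing $f$ by $F(i,a)=az_i$ preserves the right-hand side and does not decrease the left-hand side. Summing over coordinates, we are reduced to a real function $F$.

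Each $P_j$ is self-adjoint on $L_2(\pi)$ and $0\le P_j\le I$. Put $F_0=F$, $F_j=P_jF_{j-1}$ and
$$a=\langle F-F_t,F\rangle,\qquad b=\sum_j\langle (I-P_j)F,F\rangle .$$
Then $\E(F(Z_0)-F(Z_t))^2=2a$ and $\sum_j\E(F(Z_{j-1})-F(Z_j))^2=2b$. We have $a=\sum_j\langle(I-P_j)F_{j-1},F\rangle$. The Cauchy--Schwarz inequality and $I-P_j\le I-P_j^2$ give
$$a^2\le b\sum_j\langle(I-P_j)F_{j-1},F_{j-1}\rangle\le b\,(\|F\|^2-\|F_t\|^2)=b\,(2a-\|F-F_t\|^2).$$
Hence $a\le 2b$.
\end{proof}

\section{Preliminaries and notation}

Isometries are assumed to be surjective. A \emph{path} in a nonempty set $X$ is a sequence $p=(x_0,\dots,x_m)$, $m\ge0$, in which consecutive terms are distinct. Its \emph{steps} are the $m$ pairs $(x_{i-1},x_i)$. For a function $w$ on pairs we put $w(p)=\sum_i w(x_{i-1},x_i)$.

A \emph{connection} on $X$ consists of a Hilbert space $H$, points $v_x\in H$ and isometries $g_{xy}$ of $H$, where $x,y\in X$, such that $g_{xx}=\id$ and $g_{yx}=g_{xy}^{-1}$. For a path $p=(x_0,\dots,x_m)$ we define $g_p$ and the \emph{displacement} $\ell(p)$ by
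$$g_p=g_{x_0x_1}\cdots g_{x_{m-1}x_m},\qquad \ell(p)=|v_{x_0}-g_pv_{x_m}|.$$
These formulas make sense for any finite sequence, and do not change when a repeated consecutive term is deleted. Replacing $g_{xy}$ by $z\mapsto g_{xy}(z+v_y)-v_x$ and every $v_x$ by $0$ preserves $\ell$; we call the result \emph{normalized}. A connection is \emph{finite} if $X$ is finite, $\dim H<\infty$ and the $g_{xy}$ generate a finite group.

\begin{lemma}\label{Quot}
For every connection there are a subgroup $\Gamma$ of the group generated by the $g_{xy}$ and a map $\varphi:X\to H/\Gamma$ such that
$$d(\varphi(x),\varphi(y))=\inf\{\ell(p): p\text{ is a path from $x$ to $y$}\}.$$
\end{lemma}

\begin{proof}
Fix $o\in X$. Let $\Gamma$ consist of the $g_p$ for paths $p$ from $o$ to $o$, and let $\varphi(x)$ be the class of $g_{ox}v_x$. We have $|g_{ox}v_x-a g_{oy}v_y|=|v_x-g_{xo}ag_{oy}v_y|$ for $a\in\Gamma$. The set $g_{xo}\Gamma g_{oy}$ consists exactly of the $g_p$ for paths $p$ from $x$ to $y$.
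\end{proof}

The next lemma is used in the proofs of both theorems. It is a weighted and equivariant form of the wall metric on the $\Z/2$-homology cover of a graph, studied by Arzhantseva, Guentner and \v Spakula \cite{AGS}.

\begin{lemma}\label{Cube}
Let $\ell$ be the displacement of a connection on $X$, and let $w\ge0$ be a symmetric function on pairs of distinct points. Then there is a connection on $X$ whose displacement $\ell'$ has the following properties.
\begin{enumerate}
\item $\ell'(x,y)^2=\ell(x,y)^2+w(x,y)$ for $x\ne y$.
\item For every path $p$ there is a path $q$ with the same first and last points such that $\ell'(p)^2\ge\ell(q)^2+w(q)$.
\end{enumerate}
If the given connection is finite, then so is the new one.
\end{lemma}

\begin{proof}
Let $G$ be the group generated by the $g_{xy}$. Consider the graph with vertex set $X\times G$ and edges $\{(x,a),(y,ag_{xy})\}$, where $x\neq y$ and $a\in G$. Give such an edge the weight $w(x,y)$, and let $\mathcal E$ be the set of edges. The left action of $G$ preserves the graph and the weights. Let $\lambda$ be the induced action on $\ell_2(\mathcal E)$ by permutations of coordinates.

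For $e\in\mathcal E$ let $r_e$ be the reflection of $\ell_2(\mathcal E)$ which replaces the coordinate $t_e$ by $\sqrt{w(e)}-t_e$. The $r_e$ are commuting involutions, and $\lambda(a)r_e=r_{ae}\lambda(a)$. For $x\ne y$ put
$$e_{xy}=\{(x,\id),(y,g_{xy})\},\qquad h_{xy}=r_{e_{xy}}\lambda(g_{xy}).$$
Since $g_{xy}e_{yx}=e_{xy}$, we have $h_{yx}=h_{xy}^{-1}$. The new connection lives on $H\oplus\ell_2(\mathcal E)$, with points $(v_x,0)$ and isometries $g_{xy}\oplus h_{xy}$. The $h_{xy}$ lie in a homomorphic image of $(\bigoplus_{\mathcal E}\Z/2)\rtimes G$, so finiteness is preserved.

Let $p$ be a path from $x$ to $y$. It lifts to a walk from $(x,\id)$ to $(y,g_p)$ with edges $e_1,\dots,e_m$, and $h_p=r_{e_1}\cdots r_{e_m}\lambda(g_p)$. Let $O$ be the set of edges which this walk uses an odd number of times. Then
$$\ell'(p)^2=\ell(p)^2+|h_p(0)|^2=\ell(p)^2+\sum_{e\in O}w(e).$$
This gives (1). If the two ends of the walk differ, they are the only vertices of odd degree in the finite graph formed by $O$. So they are joined by a simple path in $O$; let $q$ be its projection to $X$. If the ends coincide, let $q=(x)$. In both cases $g_q=g_p$, hence $\ell(q)=\ell(p)$, and $w(q)\le\sum_{e\in O}w(e)$. This gives (2).
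\end{proof}

\section{Proof of Theorem \ref{Main}}

A connection on a metric space is a \emph{$c$-connection} if
\begin{equation}\label{cconn}
\ell(x,y)\le c\,d(x,y)\quad\text{and}\quad \ell(p)\ge d(x,y)
\end{equation}
for all points $x,y$ and all paths $p$ from $x$ to $y$. We use one more condition:
\begin{enumerate}
\item[$(*)$] $X$ admits a $c$-connection.
\end{enumerate}
The implications $(\ref{iFin})\Rightarrow(\ref{iAlm})$ and $(\ref{iHil})\Rightarrow(\ref{iAlm})$ are trivial, and $(*)\Rightarrow(\ref{iHil})$ follows from Lemma \ref{Quot}. It remains to prove $(\ref{iAlm})\Rightarrow(*)\Rightarrow(\ref{iCoh})\Rightarrow(\ref{iFin})$. Most of the work is in the last arrow.

We start with $(\ref{iAlm})\Rightarrow(*)$. Let $i=(X',\ee)$, where $X'\subset X$ is finite and $0<\ee\le 1$. Rescaling, we find a Hilbert quotient $H_i/\Gamma_i$ and points $v_x\in H_i$, $x\in X'$, whose classes are at distances between $d(x,y)$ and $(c+\ee)d(x,y)$. Choose $g_{xy}=g_{yx}^{-1}\in\Gamma_i$ with $|v_x-g_{xy}v_y|\le(c+2\ee)d(x,y)$ and $g_{xx}=\id$. This is a $(c+2\ee)$-connection on $X'$. Normalize it and denote its isometries by $g^i_{xy}$. Put $g^i_{xy}=\id$ if $x$ or $y$ is not in $X'$.

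The indices $i$ are directed by increasing $X'$ and decreasing $\ee$. Take an ultrafilter containing all tails, and let $H$ be the ultraproduct of the Hilbert spaces $H_i$. Since $|g^i_{xy}(0)|\le(c+2)d(x,y)$, the maps $g^i_{xy}$ send bounded families of vectors to bounded families. So they define a normalized connection on $X$ with space $H$. Its displacement on each path is the ultralimit of the displacements in the $H_i$. Hence (\ref{cconn}) holds.

Next we prove $(*)\Rightarrow(\ref{iCoh})$. Let $f:V(T)\to X$. Since $T$ is a tree, there are isometries $a_u$ of $H$, $u\in V(T)$, such that $a_{u'}=a_ug_{f(u)f(u')}$ for all adjacent $u,u'$. Put $\wt f(u)=a_uv_{f(u)}$. For a simple path $u_0,\dots,u_m$ in $T$ we get
$$|\wt f(u_0)-\wt f(u_m)|=\ell(f(u_0),\dots,f(u_m)).$$
This gives (c), and (a) and (b) follow from (\ref{cconn}).

For $(\ref{iCoh})\Rightarrow(\ref{iFin})$ we first approximate connections by finite ones. The following lemma is close to the theorem of Lubotzky and Shalom \cite{LS} that representations with finite image are dense in the unitary dual of a free group. We give a direct proof.

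\begin{lemma}\label{Approx}
Let $\ell$ be the displacement of a connection on a finite set $X$ with $\dim H<\infty$. For all $R$ and $\delta>0$ there is a finite connection on $X$ whose displacement differs from $\ell$ by at most $\delta$ on every path with at most $R$ steps.
\end{lemma}

\begin{proof}
Suppose that we have maps $J_k:H\to H_k$ into Euclidean spaces with $|J_kz-J_kz'|\to|z-z'|$ for all $z,z'$. Suppose also that for each $g=g_{xy}$ we have isometries $g^k$ of $H_k$ such that
\begin{equation}\label{inter}
|g^kJ_kz-J_kgz|\to0\quad\text{for every }z\in H.
\end{equation}
Substituting $g^{-1}z$ for $z$ shows that (\ref{inter}) also holds for the inverses. So we may assume $g^k_{yx}=(g^k_{xy})^{-1}$ and $g^k_{xx}=\id$. Property (\ref{inter}) passes to compositions. Hence the displacements of the connections $(J_kv_x,g^k_{xy})$ converge to $\ell$ on every path. There are finitely many paths with at most $R$ steps, so it suffices to apply this observation twice, as follows.

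First we make the isometries linear. Let $H_k=H\oplus\R$ and $J_kz=(z,k)$. For $g(z)=Uz+b$ with $U$ orthogonal, the operator $K(z,s)=(sb,-\langle b,z\rangle)$ is skew-symmetric. So $g^k=\exp(K/k)\circ(U\oplus1)$ is orthogonal. For fixed $z$ we have
$$g^k(z,k)=(Uz+b,k)+O(1/k),$$
which gives (\ref{inter}).

Now suppose that all $g_{xy}$ are orthogonal. Let $\mu$ be the standard Gaussian measure on $H$. Choose $\xi_1,\xi_2,\ldots\in H$ so that the empirical measures $\mu_k$ of $\xi_1,\dots,\xi_k$ tend to $\mu$ in the $L_2$-Wasserstein distance $W_2$; almost every independent sample from $\mu$ will do. Put
$$H_k=\R^k,\qquad J_kz=k^{-1/2}(\langle z,\xi_i\rangle)_{i=1}^k.$$
The map $J_k$ is linear and $|J_kz|\to|z|$. An orthogonal map $g$ preserves $\mu$, so $W_2(g_\sharp\mu_k,\mu_k)\le2W_2(\mu_k,\mu)$. By Birkhoff's theorem on doubly stochastic matrices, there is a permutation $\tau$ with
$$\frac1k\sum_{i=1}^k|g\xi_i-\xi_{\tau(i)}|^2\le4W_2(\mu_k,\mu)^2.$$
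Define $g^k$ by $(g^ky)_{\tau(i)}=y_i$. Then
$$|g^kJ_kz-J_kgz|^2=\frac1k\sum_{i=1}^k\langle gz,g\xi_i-\xi_{\tau(i)}\rangle^2\le4|z|^2W_2(\mu_k,\mu)^2\to0.$$
The new isometries permute coordinates, so they generate a finite group.
\end{proof}

The implication $(\ref{iCoh})\Rightarrow(\ref{iFin})$ follows by letting $R\to\infty$ in the next proposition.

\begin{proposition}\label{Quant}
Let $X$ be a finite metric space with at least two points, and let $\Delta$ be the ratio of its largest and smallest nonzero distances. Let $R\ge1$ be an integer. Let $T$ be a ball of radius $R+1$ about a vertex in the universal covering tree of the complete graph on $X$, and let $f$ be the covering map. If there is a map $\wt f$ on $V(T)$ satisfying {\rm(a)}, {\rm(b)} and {\rm(c)}, then
$$\cF(X)^2\le c^2+\Delta^2/R.$$
\end{proposition}

\begin{proof}
We may assume that the nonzero distances lie in $[1,\Delta]$ and that $\wt f$ takes values in some $\R^N$. Write $V=V(T)$.

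\textit{Step 1: A connection which is correct on short paths.}
For $x\in X$ let $\hat x$ be the vertex over $x$ at distance at most $1$ from the center of $T$. For $x\ne y$ let $\tau_{xy}$ be the deck transformation which sends $\hat y$ to the neighbor of $\hat x$ lying over $y$. Then $\tau_{yx}=\tau_{xy}^{-1}$.

Deck transformations preserve $f$, and $T$ contains the simple path between any two of its vertices. So by (c) the correspondence
$$\wt f(u)\mapsto\wt f(\tau_{xy}u),\qquad u\in V\cap\tau_{xy}^{-1}V,$$
is well defined and preserves distances. It extends to an isometry $g_{xy}$ of $\R^N$. The correspondence for $(y,x)$ is inverse to the one for $(x,y)$, so we can take $g_{yx}=g_{xy}^{-1}$. Put $v_x=\wt f(\hat x)$.

For a path $p=(x_0,\dots,x_m)$ let $u(p)$ be the end of its lift starting at $\hat x_0$. If $m\le R$, then $u(p)\in V$. Also $u(p)=\tau_{x_0x_1}u(x_1,\dots,x_m)$ for $m\ge1$. Induction on $m$ gives $g_pv_{x_m}=\wt f(u(p))$ for $m\le R$, and hence
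$$\ell(p)=|\wt f(\hat x_0)-\wt f(u(p))|.$$
By (a) and (b), the inequalities (\ref{cconn}) hold for paths with at most $R$ steps.

\textit{Step 2: Passing to a finite group.}
Fix $0<\delta<1$. Nonzero distances are at least $1$, so Lemma \ref{Approx} gives a finite connection with
$$\ell_1(x,y)\le(c+\delta)d(x,y),\qquad \ell_1(q)\ge(1-\delta)d(x,y)$$
for all paths $q$ from $x$ to $y$ with at most $R$ steps.

\textit{Step 3: Controlling long paths.}
Apply Lemma \ref{Cube} to this connection with the constant weight $w=\Delta^2/R$. We get a finite connection with
$$\ell_2(x,y)^2\le\big((c+\delta)^2+\Delta^2/R\big)d(x,y)^2.$$
For every path $p$ from $x$ to $y$ there is a path $q$ from $x$ to $y$ with $\ell_2(p)^2\ge\ell_1(q)^2+w(q)$. If $q$ has at most $R$ steps, then $\ell_1(q)\ge(1-\delta)d(x,y)$. Otherwise $w(q)\ge\Delta^2\ge d(x,y)^2$. Thus $\ell_2(p)\ge(1-\delta)d(x,y)$ for all $p$.

By Lemma \ref{Quot}, $X$ embeds into a quotient of a Euclidean space by a finite group with distortion at most $(1-\delta)^{-1}((c+\delta)^2+\Delta^2/R)^{1/2}$. Let $\delta\to0$.
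\end{proof}

This completes the proof of Theorem \ref{Main}. Note that (a), (b) and (c), once squared, are linear in $c^2$ and in the Gram matrix of $\wt f$. So the least $c^2$ allowed in Proposition \ref{Quant} is the value of an explicit finite semidefinite program. By Theorem \ref{Main} and the proposition, this value lies between $\cF(X)^2-\Delta^2/R$ and $\cF(X)^2$.

\section{Proof of Theorem \ref{Counter}}

We will construct a left-invariant metric on an infinite group which embeds isometrically into a Hilbert quotient. Finite quotients of the group inherit the tree comparisons, but violate Corollary \ref{Markov} unless $c$ is large.

A \emph{kernel} on a set $Y$ is a symmetric real function on $Y\times Y$ which vanishes on the diagonal. We call a kernel $k$ \emph{flat} if there is a connection on $Y$ such that
$$\ell(x,y)^2=k(x,y)\quad\text{and}\quad\ell(p)^2\ge k(x,y)$$
for all $x,y$ and all paths $p$ from $x$ to $y$. We use three facts.
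\begin{enumerate}[(F1)]
\item For a map $\psi$ into a Hilbert space, $|\psi(x)-\psi(y)|^2$ is flat. Take $v_x=\psi(x)$ and $g_{xy}=\id$.
\item Positive multiples and pointwise convergent series of flat kernels are flat. For a series take the $\ell_2$-sum of normalized connections; it is well defined because $\sum_j|g^j_{xy}(0)|^2=\sum_jk_j(x,y)<\infty$.
\item If a flat kernel $k$ is positive off the diagonal, then $\sqrt k$ is a metric satisfying all tree comparisons. This follows from Lemma \ref{Quot} and Theorem \ref{Main}.
\end{enumerate}

Andoni, Naor and Neiman \cite{ANN} proved that the square root of any finite metric embeds almost isometrically into the $L_2$-Wasserstein space over $\R^3$. So every finite metric is a flat kernel. We show that a smaller power of a metric stays flat under arbitrary perturbations of sufficiently slow growth.

In the next two lemmas $(Y,\rho)$ is a metric space whose nonzero distances are at least $1$, and
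$$0<\alpha<1,\qquad\sigma=\rho^\alpha,\qquad A=\frac{13}{1-\alpha}.$$

\begin{lemma}\label{OneScale}
Let $L\ge1$. Let $\eta$ be a kernel such that $|\eta|\le L$, and $\eta(x,y)=0$ whenever $\sigma(x,y)<L^2$. Then $k=A\sigma+\eta$ is flat.
\end{lemma}

\begin{proof}
Call a pair of distinct points \emph{short} if $\sigma(x,y)<L^2/2$, and \emph{long} otherwise. Let $(e_x)$ be the standard basis of $\ell_2(Y)$ and put
$$\beta(x,y)=\begin{cases}e_y-e_x&\text{for a short pair},\\-L(e_y-e_x)&\text{for a long pair}.\end{cases}$$
The translations by $\beta(x,y)$ form a normalized connection with $\ell(q)=|\beta(q)|$. Put $w=k-|\beta|^2$. We have $|\eta|\le\sigma$ and $|\beta|^2\le4\sigma$, so $w\ge(A-5)\sigma\ge0$. By Lemma \ref{Cube} it is enough to show that
$$Q:=|\beta(q)|^2+w(q)-k(x,y)\ge0$$
for every path $q$ from $x$ to $y$. This is clear if $x=y$, so let $x\neq y$.

Let $(u,v)$ be a step of $q$ on which $\rho$ is largest. Let $\rho_i$ be the values of $\rho$ on the other steps, and let $S=\sum_i\rho_i^\alpha$. The triangle inequality and concavity give
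\begin{equation}\label{conc}
\sigma(x,y)\le\sigma(u,v)+\alpha\rho(u,v)^{\alpha-1}\sum_i\rho_i\le\sigma(u,v)+\alpha S.
\end{equation}
Also $w(q)\ge A\sigma(u,v)+\eta(u,v)-|\beta(u,v)|^2+(A-5)S$. Since $A-5-A\alpha=8$, we obtain
\begin{equation}\label{Qest}
Q\ge|\beta(q)|^2-|\beta(u,v)|^2+\eta(u,v)-\eta(x,y)+8S.
\end{equation}
If $S\ge L^2/2$, the right-hand side is at least $-2L^2-2L+4L^2\ge0$. So assume $S<L^2/2$. Then all steps other than the chosen one are short.

If $(u,v)$ is short too, then $\beta(q)=e_y-e_x$ and $|\beta(q)|^2=2=|\beta(u,v)|^2$. By (\ref{conc}) we have $\sigma(x,y)<L^2$. Hence both values of $\eta$ in (\ref{Qest}) vanish, and $Q\ge0$.

If $(u,v)$ is long, then
$$\beta(q)=(e_y-e_x)-(L+1)(e_v-e_u).$$
When $(x,y)=(u,v)$ this equals $\beta(u,v)$, and (\ref{Qest}) gives $Q\ge8S$. Otherwise $\langle e_y-e_x,e_v-e_u\rangle\le1$, so
$$|\beta(q)|^2\ge2+2(L+1)^2-2(L+1)=|\beta(u,v)|^2+2L+2.$$
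Since $|\eta|\le L$, again $Q\ge0$.
\end{proof}

\begin{lemma}\label{AllScales}
Let $0<\kappa<\alpha/2$ and $M\ge1$. If a kernel $\eta$ satisfies $|\eta|\le M\rho^\kappa$, then $B\rho^\alpha+\eta$ is flat for some $B\ge1$.
\end{lemma}

\begin{proof}
For $j\ge0$ let $\eta_j$ equal $\eta$ where $2^j\le\rho<2^{j+1}$, and $0$ elsewhere. Put
$$L_j=2^{\alpha j/2},\qquad\lambda_j=M2^{\kappa(j+1)}/L_j.$$
Lemma \ref{OneScale} applies to $\eta_j/\lambda_j$ with $L=L_j$. So $\lambda_jA\sigma+\eta_j$ is flat. As $\kappa<\alpha/2$, the number $B=A\sum_j\lambda_j$ is finite, and (F2) finishes the proof.
\end{proof}

We turn to the construction. Given $\theta<1/6$, fix $\alpha$ close to $1$ and $\kappa$ close to $1/2$ so that
$$0<2\kappa<\alpha<1,\qquad\frac{\alpha\kappa}{2(1+\kappa)}>\theta.$$

\textit{Step 1: An invariant flat kernel.}
Let $\Lambda$ be the free product of four groups of order two, with generators $s_i$, $i\in\Z/4$. Let $|x|$ be the word length and $\rho(x,y)=|x^{-1}y|$. For $x\in\Lambda$, let $h(x)$ be the number of subwords of the form $s_is_{i+1}$ in the reduced word of $x$, minus the number of subwords of the form $s_{i+1}s_i$. This is a counting quasimorphism in the sense of Brooks \cite{Bro}. Clearly $h(x^{-1})=-h(x)$ and $|h(x)|\le|x|$.

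On a product without cancellation, $h$ is additive up to an error of at most $1$. Any $x,z\in\Lambda$ can be written as $x=x'b$ and $z=b^{-1}z'$ so that these two products and $xz=x'z'$ have no cancellation. Hence $|h(xz)-h(x)-h(z)|\le3$. Equivalently,
$$|h(x^{-1}y)-(h(y)-h(x))|\le3\quad\text{for all }x,y\in\Lambda.$$
Consider the kernel
$$\eta(x,y)=|h(x^{-1}y)|^{1+\kappa}-|h(y)-h(x)|^{1+\kappa}.$$
By the mean value theorem, off the diagonal we have
$$|\eta|\le3(1+\kappa)(\rho+3)^\kappa\le9\rho^\kappa.$$
Lemma \ref{AllScales} gives $B\ge1$ such that $B\rho^\alpha+\eta$ is flat. By Schoenberg's theorem \cite{Sch}, the line with the metric $|s-t|^{(1+\kappa)/2}$ embeds isometrically into a Hilbert space. So $|h(y)-h(x)|^{1+\kappa}$ is flat by (F1). Adding these two kernels, we see that
$$D(x,y)=|h(x^{-1}y)|^{1+\kappa}+B|x^{-1}y|^\alpha$$
is flat. By (F3), $\sqrt D$ is a left-invariant metric on $\Lambda$ which satisfies all tree comparisons.

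\textit{Step 2: Finite quotients.}
Fix an integer $t\ge4$ and put $R=t+\lceil t^{(1+\kappa)/\alpha}\rceil$. We use congruence subgroups, as in Margulis's construction of graphs of large girth \cite{Mar}. The formulas $s_ie_i=-e_i$ and $s_ie_j=e_j+2e_i$, $j\ne i$, define the geometric representation of the Coxeter group $\Lambda$ on $\Z^4$. It is faithful \cite[Sections 5.3 and 5.4]{Hum}. The entries of the matrix of $x$ are at most $3^{|x|}$ in absolute value.

Let $N$ be the kernel of the reduction of this representation modulo $3^{R+1}$. Then $N$ has no nontrivial element of length at most $R$. Put $X=\Lambda/N$ and $n=|X|$. The first $R+1$ prefixes of the infinite word $s_1s_2s_1s_2\cdots$ are distinct modulo $N$, so
\begin{equation}\label{size}
R<n\le3^{16(R+1)}.
\end{equation}
Equip $X$ with the quotient metric
$$d(Nx,Ny)=\min_{\nu\in N}\sqrt{D(x,\nu y)}.$$
The minimum is attained because $D\ge\rho^\alpha$.

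Let $T$ be a finite tree and $f:V(T)\to X$. Moving away from a root, we can lift $f$ to $(\Lambda,\sqrt D)$ so that distances between the images of adjacent vertices are preserved. The other distances do not decrease. A comparison map for the lift is therefore a comparison map for $f$. So $X$ satisfies all tree comparisons.

\textit{Step 3: A walk along which $h$ grows linearly.}
Let $\ee_1,\ee_2,\dots$ be independent and uniform in $\{0,1\}$, and put
$$W_j=s_1^{\ee_1}s_2^{\ee_2}\cdots s_j^{\ee_j},$$
with the indices of the generators read modulo $4$. For every $x$, exactly one of the reduced words of $x$ and $xs_j$ ends with $s_j$. So $W_j$ ends with $s_j$ with probability $1/2$.

Let $j\ge3$. The difference $h(xs_j)-h(x)$ equals $1$ if $x$ ends with $s_{j-1}$, equals $0$ if $x$ ends with $s_{j-2}$, and is always at least $-1$. For $x=W_{j-1}$ the first case has probability $1/2$. The second has probability at least $1/4$, since it occurs when $W_{j-2}$ ends with $s_{j-2}$ and $\ee_{j-1}=0$. Therefore
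$$\E h(W_j)-\E h(W_{j-1})\ge\frac12\Big(\frac12-\frac14\Big)=\frac18.$$
As $h(W_2)\ge0$, we get
\begin{equation}\label{drift}
\E h(W_t)\ge(t-2)/8\ge t/16.
\end{equation}

\textit{Step 4: The lower bound.}
Let $Z_0$ be uniform in the group $X$ and independent of the $\ee_j$. Put $Z_j=Z_0W_j$. The transition matrices of this chain are symmetric and have diagonal entries $1/2$, so Corollary \ref{Markov} applies with $c=\cF(X)$. Since $D(x,xs_j)=B$, we have
$$\E d^2(Z_{j-1},Z_j)\le B/2.$$

Since $N$ is normal, $d^2(Z_0,Z_t)=\min_{\nu\in N}D(1,\nu W_t)$. For $\nu\ne1$ we have $|\nu W_t|\ge R-t$, and so
$$D(1,\nu W_t)\ge(R-t)^\alpha\ge t^{1+\kappa}\ge|h(W_t)|^{1+\kappa}.$$
The bound $D(1,W_t)\ge|h(W_t)|^{1+\kappa}$ holds by the definition of $D$. Now (\ref{drift}), Jensen's inequality and Corollary \ref{Markov} give
$$(t/16)^{1+\kappa}\le\E d^2(Z_0,Z_t)\le\cF(X)^2Bt.$$
Thus $\cF(X)^2\ge t^\kappa/(64B)$. By (\ref{size}), $\log n=O(t^{(1+\kappa)/\alpha})$, and $n\to\infty$ as $t\to\infty$. Hence
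$$\cF(X)\ge b\,(\log n)^{\frac{\alpha\kappa}{2(1+\kappa)}}$$
with $b>0$ independent of $t$. For large $t$ this exceeds $(\log n)^\theta$. \qed

\begin{thebibliography}{99}

\bibitem{ANN} A.~Andoni, A.~Naor and O.~Neiman, \emph{Snowflake universality of Wasserstein spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{51} (2018), 657--700.

\bibitem{AGS} G.~Arzhantseva, E.~Guentner and J.~\v Spakula, \emph{Coarse non-amenability and coarse embeddings}, Geom. Funct. Anal. \textbf{22} (2012), 22--36.

\bibitem{Ball} K.~Ball, \emph{Markov chains, Riesz transforms and Lipschitz maps}, Geom. Funct. Anal. \textbf{2} (1992), 137--172.

\bibitem{Bou} J.~Bourgain, \emph{On Lipschitz embedding of finite metric spaces in Hilbert space}, Israel J. Math. \textbf{52} (1985), 46--52.

\bibitem{Bro} R.~Brooks, \emph{Some remarks on bounded cohomology}, in: Riemann surfaces and related topics, Ann. of Math. Stud. \textbf{97}, Princeton Univ. Press, 1981, 53--63.

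\bibitem{DR} A.~Das and C.~Rosendal, \emph{A sphere obstruction for the Hilbert shift quotient}, arXiv:2610.31468.

\bibitem{Gao} J.~Gao, \emph{Quantum union bounds for sequential projective measurements}, Phys. Rev. A \textbf{92} (2015), 052331.

\bibitem{Hum} J.~E.~Humphreys, \emph{Reflection groups and Coxeter groups}, Cambridge Univ. Press, 1990.

\bibitem{LPZ} N.~Lebedeva, A.~Petrunin and V.~Zolotov, \emph{Bipolar comparison}, Geom. Funct. Anal. \textbf{29} (2019), 258--282; arXiv:1711.09423.

\bibitem{LS} A.~Lubotzky and Y.~Shalom, \emph{Finite representations in the unitary dual and Ramanujan groups}, Contemp. Math. \textbf{347} (2004), 173--189.

\bibitem{Mar} G.~A.~Margulis, \emph{Explicit constructions of graphs without short cycles and low density codes}, Combinatorica \textbf{2} (1982), 71--78.

\bibitem{OV} R.~O'Donnell and R.~Venkateswaran, \emph{The Quantum Union Bound made easy}, arXiv:2103.07827.

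\bibitem{Sch} I.~J.~Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. \textbf{44} (1938), 522--536.

\bibitem{TT} C.-L.~Terng and G.~Thorbergsson, \emph{Submanifold geometry in symmetric spaces}, J. Differential Geom. \textbf{42} (1995), 665--718.

\bibitem{Z} V.~Zolotov, \emph{Finite flat spaces}, arXiv:1712.08177.

\bibitem{ZMT} V.~Zolotov, \emph{Markov type constants, flat tori and Wasserstein spaces}, Geom. Dedicata \textbf{195} (2018).

\end{thebibliography}

\end{document}
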